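\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\De}{\Delta}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eb}{\bar e}
\DeclareMathOperator{\Ind}{Ind}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Tur\'an theorem for flag spheres of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum number of edges of a flag homology $(d-1)$-sphere on $n\ge Cd$ vertices, where $C$ is an absolute constant, and we find all extremal spheres. They are joins of cycles of almost equal lengths, with one cycle replaced by an arbitrary flag $2$-sphere of the appropriate size when $d$ is odd. In this range, the result proves the edge case of the flag upper bound conjecture in both even and odd dimensions. Equivalently, $\gamma_1$ and $\gamma_2$ satisfy the Tur\'an inequality predicted by Nevo and Petersen.
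\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the study of flag complexes is that vectors derived from their face numbers seem to count cliques again. Cook and Nagel~\cite{CN} and Constantinescu and Varbaro~\cite{CV} investigated this for $h$-vectors of Cohen-Macaulay flag complexes. For flag spheres, the finer invariant is the $\gamma$-vector of Gal~\cite{Ga}, and Nevo and Petersen~\cite{NP} asked whether it is the face vector of a flag complex.

The $\gamma$-vector of a $(d-1)$-sphere stops in degree $m=\lfloor d/2\rfloor$. If it counts cliques, then Tur\'an's theorem forces
\begin{equation}\label{equ:goal}
0\le \gamma_2\le t_m(\gamma_1),
\end{equation}
where $t_m(N)$ is the number of edges of the complete $m$-partite graph on $N$ vertices with parts as equal as possible. The lower bound is part of Gal's conjecture, recently proven by Choi~\cite{Ch}. The upper bound is the edge case of the \emph{flag upper bound conjecture}, formulated by Lutz and Nevo~\cite{LuN} in odd dimensions and by Adamaszek and Hladk\'y~\cite{AH} in even dimensions.

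The upper bound holds in dimensions at most four~\cite{Ga} and in dimension five~\cite{Zh}, and Labb\'e and Nevo~\cite{LaN} proved the weaker inequality $\gamma_2\le\binom{\gamma_1}{2}$ in general. In each fixed odd dimension, Adamaszek and Hladk\'y~\cite{AH} proved the conjecture for all face numbers once the number of vertices exceeds a threshold coming from the graph removal lemma. Even dimensions present two further difficulties: the bound has to detect the parity of $d$, and the expected extremal spheres are far from unique.

We prove the upper bound in~\eqref{equ:goal}, with its equality cases, for all flag spheres with at least $Cd$ vertices, where $C$ does not depend on $d$ (Theorem~\ref{thm:main}). Since every flag $(d-1)$-sphere has at least $2d$ vertices, this threshold is within a constant factor of the full range. We do not obtain the whole conjecture: spheres with fewer than $Cd$ vertices and the higher face numbers are not covered.

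In Section~\ref{sec:prelim}, we fix notation and state the results that we quote. In Section~\ref{sec:triples}, we prove a common extension of the van Kampen-Flores obstruction and the Lefschetz theorem for spheres (Theorem~\ref{thm:triples}). It provides a class of graphs that is closed under deleting vertices and has a parameter behaving like half the dimension. In Section~\ref{sec:cores}, we induct in this class to show that the graph of missing edges of a dense flag sphere contains $m$ large near-cliques (Proposition~\ref{pro:cores}). The total error of this induction is bounded independently of $m$, which is what allows a linear threshold. In Section~\ref{sec:spheres}, we turn this approximate structure into the exact bound.

\section{Preliminaries}\label{sec:prelim}

Every flag complex is the \emph{independence complex} $\Ind G$ of a graph $G=(V,E)$. The words \emph{adjacent} and \emph{neighbour} always refer to $G$. Two distinct non-adjacent vertices are \emph{mates}; such pairs are the edges of $\Ind G$. We write $N(v)$ for the set of neighbours of $v$, $N[v]=N(v)\cup\{v\}$, and $N[X]=\bigcup_{v\in X}N[v]$. For $X\subseteq V$, let $e(X)$ be the number of adjacent pairs and $\eb(X)$ the number of pairs of mates in $X$. Two sets are \emph{separated} if they are disjoint and no edge of $G$ joins them. A \emph{triple} is any set of three vertices. A \emph{claw} consists of a vertex, its \emph{centre}, and three of its mates, the \emph{leaves}.

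By a \emph{sphere} we mean a simplicial complex in which the link of each face, including the empty face, has the $\FF_2$-homology of a sphere of the expected dimension. If $\De=\Ind G$ is a $(d-1)$-sphere, then the link of a face $\sigma$ is the flag sphere $\Ind(G\setminus N[\sigma])$, and every face with $d-1$ vertices lies in exactly two facets. Let $f_i$ be the number of $i$-dimensional faces. The $h$-vector is symmetric, and the $h$- and $\gamma$-vectors are given by
\[
\sum_i f_{i-1}t^i(1-t)^{d-i}=\sum_i h_it^i=\sum_i\gamma_it^i(1+t)^{d-2i}.
\]
In particular, $\gamma_1=f_0-2d$ and $\gamma_2=f_1-(2d-3)f_0+2d(d-2)$.

We use a linearised form of the edge count. For a positive integer $s$, set
\[
\Psi(X)=s|X|-e(X),\qquad B=\tfrac12(s+1)(s+2),\qquad Q(a)=\tfrac12(a-s-1)(a-s-2),
\]
and write $\Psi(G)$ for $\Psi(V)$. Then $Q$ is non-negative on the integers, and
\begin{equation}\label{equ:psi}
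\Psi(X)=B-Q(|X|)+\eb(X)-|X|.
\end{equation}

\begin{example}\label{exa:extremal}
Let $a_1,\dots,a_m\ge4$, and let $\Ind G$ be the join of a flag $2$-sphere on $a_1+2$ vertices with cycles of lengths $a_2,\dots,a_m$. This is a flag $2m$-sphere with $\gamma$-polynomial $\prod_i(1+(a_i-4)t)$. The $2$-sphere has $3a_1$ edges, so
\[
\Psi(G)=mB+2s-1-\sum_iQ(a_i).
\]
We call such a sphere \emph{$s$-extremal} if every $a_i$ is $s+1$ or $s+2$.
\end{example}

We need two facts from graph theory. By K\H ov\'ari, S\'os, and Tur\'an~\cite{KST}, a graph on $N$ vertices without a $K_{3,3}$ subgraph has $O(N^{5/3})$ edges. By Haxell~\cite{Ha}, if a graph has maximum degree at most $D>0$ and its vertices are partitioned into sets of size at least $2D$, then some independent set meets all of these sets.

Finally, we recall an identity in characteristic two. Let $\De$ be a $(d-1)$-sphere on $V$, let $a_{iv}$ be indeterminates, and let $k=\FF_2(a_{iv})$. Put $\theta_i=\sum_va_{iv}x_v$ for $1\le i\le d$. Then $A=k[\De]/(\theta_1,\dots,\theta_d)$ is a Poincar\'e duality algebra. There is an isomorphism $\deg\colon A_d\to k$ sending the squarefree monomial $x_F$ of each facet $F$ to $1/\det(a_{iv})_{v\in F}$. The next theorem extends identities of Papadakis and Petrotou~\cite{PP}, who conjectured it.

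\begin{theorem}[Karu and Xiao~\cite{KX}]\label{thm:KX}
Let $\varphi\colon\{1,\dots,d\}\to V$ be a map, and let $f$ and $g$ be monomials of degree $d$ with $f\prod_ix_{\varphi(i)}=g^2$. Then
\[
\partial_\varphi\deg f=(\deg g)^2,\qquad\text{where }\ \partial_\varphi=\prod_{i=1}^d\frac{\partial}{\partial a_{i\varphi(i)}}.
\]
\end{theorem}

\section{Separated triples}\label{sec:triples}

The graph of a flag $2m$-sphere does not contain $m+1$ pairwise separated triples. This is the van Kampen-Flores obstruction~\cite{vK}, which was applied to our problem in~\cite{AH}. We show that each triple uses up two dimensions in an algebraic sense as well. For $g=0$, the statement is a form of the Lefschetz theorem for spheres~\cite{Ad,PP}, and the proof adapts the anisotropy argument of~\cite{PP} to linear forms in special position.

\begin{theorem}\label{thm:triples}
Let $\De=\Ind G$ be a $2m$-sphere. Let $T_1,\dots,T_g,Z$ be pairwise separated sets, where the $T_j$ are triples. Then $r=m-g$ is non-negative and, for some field $k$, the quotient of $k[\Ind G[Z]]$ by $2r+2$ suitable linear forms vanishes in degree $r+1$.
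\end{theorem}

\begin{proof}
Subdividing an edge $uv$ of $\De$ gives a flag sphere whose graph induces $G+uv$ on the old vertices. Hence we may assume that each $T_j$ is a clique of $G$. We first prove the vanishing under the additional hypotheses that $r\ge0$ and that no face in $Z$ has more than $2r+1$ vertices.

Let $d=2m+1$. Split the row indices into $R_j=\{2j-1,2j\}$, for $1\le j\le g$, and the set $R_0$ of the remaining $2r+1$ indices. Specialise $a_{iv}$ to zero if $v\in T_j$ and $i\notin R_j$, or if $v\in Z$ and $i\notin R_0$. Let $k$ be generated over $\FF_2$ by the remaining $a_{iv}$ and new indeterminates $b_v$, $v\in Z$. Put $\ell=\sum_{v\in Z}b_vx_v$.

A facet has at most one vertex in each $T_j$ and at most $2r+1$ vertices in $Z$, so its determinant remains non-zero. Thus the specialised $\theta_i$ form a system of parameters, with a Poincar\'e duality quotient $A$. Rewriting a monomial of degree $d$ in terms of facet monomials by Cramer's rule introduces only facet determinants as denominators. Hence the degrees of monomials specialise, and Theorem~\ref{thm:KX} holds in $A$ whenever no $a_{i\varphi(i)}$ has been set to zero.

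Let $D_0$ be the quotient of $k[\Ind G[Z]]$ by $\ell$ and the restrictions of the $\theta_i$, $i\in R_0$. For $j\ge1$, let $D_j$ be the quotient of $k[\Ind G[T_j]]$ by the restrictions of the $\theta_i$, $i\in R_j$, and choose $v_j\in T_j$ with $x_{v_j}\ne0$ in $D_j$. Setting the variables outside $Z\cup\bigcup_jT_j$ to zero gives a surjection
\[
A/\ell A\longrightarrow D_0\otimes D_1\otimes\dots\otimes D_g.
\]
Suppose $(D_0)_{r+1}\ne0$. The forms indexed by $R_0$ have full rank on every face in $Z$, so $D_0$ is spanned by squarefree monomials. Choose a face $\rho\subseteq Z$ of size $r+1$ with $x_\rho\ne0$ in $D_0$, and let $\sigma=\rho\cup\{v_1,\dots,v_g\}$. Then $x_\sigma\ne0$ in $(A/\ell A)_{m+1}$. By duality, there is a $u\in A_m$ with $\ell u=0$ and $\deg(x_\sigma u)\ne0$.

Write $u=\sum_fc_ff$ as a combination of monomials. Then
\[
0=\deg(\ell u^2)=\sum_{v\in Z}b_v\sum_fc_f^2\deg(x_vf^2).
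\]
Derivations kill squares, and $\deg(x_vf^2)$ does not involve the $b$'s. Fixing $v\in\rho$ and differentiating with respect to $b_v$ gives $\sum_fc_f^2\deg(x_vf^2)=0$. Let $\varphi$ send $R_j$ to $v_j$ for $j\ge1$, and let it send $R_0$ onto $\rho$, taking the value $v$ once and every other value twice. Applying $\partial_\varphi$ yields
\[
0=\sum_fc_f^2\deg(x_\sigma f)^2=\deg(x_\sigma u)^2,
\]
a contradiction. Thus $(D_0)_{r+1}=0$.

It remains to remove the additional hypotheses. If $g>m$, then the case just proven applies to $T_1,\dots,T_m$ and $Z=T_{m+1}$. It says that two linear forms span a three-dimensional space, which is absurd. So $g\le m$ for every flag $2m$-sphere. Finally, suppose $Z$ contains a face with $2r+2$ vertices. Then $g\ge1$, and the link of this face is a flag $2(g-1)$-sphere with $g$ pairwise separated triples, which we have just excluded.
\end{proof}

Let $\cC_r$ be the class of all graphs $G[Z]$ arising as in Theorem~\ref{thm:triples} with $m-g=r$, for any $m$. It is empty for $r<0$, is closed under induced subgraphs, and contains the graph of every flag $2r$-sphere. Moreover, if $H\in\cC_r$ contains $j$ triples and a set $Z$, all pairwise separated, then $H[Z]\in\cC_{r-j}$.

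\begin{corollary}\label{cor:Cr}
Let $H\in\cC_r$ have vertex set $Z$.
\begin{enumerate}
\item If $r=0$, then $|Z|\le2$. If $r=1$, then $\eb(Z)\le3|Z|$.
\item Let $0\le p_v\le\xi$ for $v\in Z$, and choose an independent set $I$ of $H$ with probability proportional to $\prod_{v\in I}p_v$. Then $\EE|I|\le r+(2r+2)\xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
The ring $k[\Ind H]$ has dimension $|Z|$ in degree one and $|Z|+\eb(Z)$ in degree two. This gives (1).

By Theorem~\ref{thm:triples}, $k[\Ind H]$ is generated in degrees at most $r$ as a module over a polynomial ring $S$ in $2r+2$ variables. Passing to an initial module, its Hilbert series $\mathcal H(t)$ is that of a direct sum of modules $(S/J)(-c)$, with $J$ a monomial ideal and $c\le r$. Weight the monomials outside $J$ by $t^{\text{degree}}$, where $0<t<1$. Conditionally on the other exponents, each exponent has a possibly truncated geometric distribution, so its mean is at most $t/(1-t)$. Therefore
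\[
t\mathcal H'(t)\le\Bigl(r+(2r+2)\frac{t}{1-t}\Bigr)\mathcal H(t).
\]
For $\xi=t/(1-t)$ we have $\mathcal H(t)=\sum_I\xi^{|I|}$ and $t\mathcal H'(t)=(1+\xi)\sum_I|I|\xi^{|I|}$. Hence
\[
\sum_I|I|\,\xi^{|I|}\le\bigl(r+(2r+2)\xi\bigr)\sum_I\xi^{|I|}.
\]
The same holds for each induced subgraph of $H$. Averaging over the subgraph that keeps each vertex $v$ independently with probability $p_v/\xi$ gives (2).
\end{proof}

\section{Cores}\label{sec:cores}

Fix $\eta=10^{-3}$ and a constant $M\ge100$ with $(\eta/4)^3e^{0.04M}\ge200$. Let $0<\delta\le\eta/4$. A \emph{core} of a graph is a non-empty set $K$ of at most $(1+\delta)s$ vertices, each of which has at least $(1-\delta)s$ neighbours in $K$. Our goal is to find $r$ disjoint cores in every $H\in\cC_r$ with $\Psi(H)\ge rB$. In this section, the constants in $O(\cdot)$ are absolute; in particular, they do not depend on $\delta$ or $r$.

To control vertices of small degree we introduce weights, in the spirit of Motzkin and Straus~\cite{MS}, but with a penalty for weights above one. Let $\kappa$ be the continuous concave function with $\kappa(w)=w$ on $[0,1]$ and $\kappa'(w)=0.9-(\log w)/M$ for $w>1$. For non-negative weights $w_v$ on the vertices of $H$, put
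\[
P(H,w)=s\sum_v\kappa(w_v)-\sum_{uv\in E(H)}w_uw_v,\qquad P(H)=\max_wP(H,w)\ge\Psi(H).
\]
We write $w(X)=\sum_{v\in X}w_v$ and $z_v=w(N(v))/s$. For $0\le z<1$, the function $\kappa(w)-zw$ has its unique maximum at $\omega(z)$, with value $\Gamma(z)$, where
\[
\omega(z)=\max\{1,e^{M(0.9-z)}\},\qquad\Gamma(z)=\int_z^1\omega.
\]
For $z\ge1$, a maximum is attained at $w=0$. Choose a maximiser of $P(H,w)$ with the fewest non-zero weights and delete the vertices of weight zero. We call the resulting weighted graph \emph{reduced}. It satisfies
\begin{equation}\label{equ:reduced}
z_v<1\quad\text{and}\quad w_v=\omega(z_v)\in[1,e^M]\qquad\text{for all }v.
\end{equation}
In particular, all of its degrees are less than $s$.

\subsection{Random independent sets}

The next lemma is a generating function form of the inequality of Moon and Moser~\cite{MM}, with its error term retained.

\begin{lemma}\label{lem:MM}
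Let $H$ be a non-empty graph with positive weights $p_v$. Put $\alpha=\sum_vp_v$ and $\beta=\sum_vp_v\,p(N[v])$. For $t>0$, choose an independent set $I$ with probability proportional to $\prod_{v\in I}tp_v$. Let $\mu(t)=\EE|I|$, and let $q(t)$ be the expected $p$-weight of $\{u:|N[u]\cap I|\ge2\}$. Then, for all $T>0$,
\[
\frac{\alpha^2}{\mu(T)}+\int_0^T\frac{q(t)}{t^2}\,dt\le\beta+\frac{\alpha}{T}.
\]
\end{lemma}

\begin{proof}
Let $U_j=\{u:|N[u]\cap I|=j\}$ and $g=|I|-t\,p(U_0)$. Pairing $I$ with $I\cup\{v\}$ shows that every function $f$ of $I$ satisfies
\[
\EE[gf]=t\,\EE\sum_{v\in U_0}p_v\bigl(f(I\cup\{v\})-f(I)\bigr).
\]
Taking $f=1$, $f=|I|$, and $f=g$ gives $\EE g=0$, $\EE[g|I|]=\mu$, and
\[
\EE g^2=t\,\EE\,p(U_0)+t^2\,\EE\sum_{v\in U_0}p_v\,p(N[v]\cap U_0)=t\,\EE\,p(U_0)+t\,\EE\,p(U_1)=t(\alpha-q).
\]
The middle equality uses the same pairing. By Cauchy-Schwarz,
\[
t\mu'=\operatorname{Var}|I|\ge\frac{\mu^2}{t(\alpha-q)}\ge\frac{\mu^2(\alpha+q)}{t\alpha^2}.
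\]
Thus the derivative of $\alpha^2/\mu-\alpha/t$ is at most $-q/t^2$. Since $\mu=\alpha t-\beta t^2+\cdots$, this function tends to $\beta$ as $t\to0$.
\end{proof}

\begin{lemma}\label{lem:some-cores}
For each $\delta$ there is an $\varepsilon>0$ such that the following holds for all large $s$ and all $r\ge1$. If $(H,w)$ is reduced, $H\in\cC_r$, and $P(H,w)\ge(1-\varepsilon)rs^2/2$, then $H$ has at least $r/6$ disjoint cores.
\end{lemma}

\begin{proof}
Here $o(1)$ denotes a quantity that tends to zero as $\varepsilon\to0$ and $s\to\infty$, uniformly in $r$ and $H$. Apply Lemma~\ref{lem:MM} with $p_v=w_v/s$ and $T=\sqrt s$. By Corollary~\ref{cor:Cr}, $\mu(T)\le(1+o(1))r$. By~\eqref{equ:reduced}, $\beta\le(1+o(1))\alpha$, so the lemma gives $\alpha\le(1+o(1))r$. Since $\kappa(w)\le w$, the hypothesis gives $2\alpha-\beta\ge r-o(r)$. Consequently,
\[
\frac{\alpha^2}{r}+\int_0^T\frac{q(t)}{t^2}\,dt\le\beta+o(r)\le2\alpha-r+o(r).
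\]
Hence $\alpha$ and $\beta$ are both $r+o(r)$, and the integral is $o(r)$. It follows that $\sum_vw_v(1-z_v)=o(rs)$. Vertices of weight greater than one have $z_v<0.9$, so there are $o(rs)$ of them, and $H$ has $(1+o(1))rs$ vertices.

Let $v,v'\in N(u)$ be mates. The probability that $N[u]\cap I=\{v,v'\}$ is $t^2p_vp_{v'}$ times the probability that $I$ avoids $N[\{u,v,v'\}]$. The latter is at least $1-6t$, because each vertex $x$ lies in $I$ with probability at most $tp_x$. So $q(t)\ge t^2\sum_u\eb(N(u))/(2s^3)$ for $t\le1/12$, and therefore $\sum_u\eb(N(u))=o(rs^3)$.

By Markov's inequality, there are at least $rs/2$ vertices $u$ such that $z_u=1-o(1)$, only $o(s)$ neighbours of $u$ have weight greater than one, and $\eb(N(u))=o(s^2)$. For such a vertex, $|N(u)|=s-o(s)$. Deleting from $N(u)$ the $o(s)$ vertices with more than $\delta s/2$ mates in $N(u)$ leaves a core $K(u)$.

Take a maximal family of disjoint cores. Each $K(u)$ meets a member $K$ of the family. As degrees are less than $s$, two cores that meet share at least $(1-2\delta)s$ vertices, so $u$ has at least $s/2$ neighbours in $K$. For a given $K$, there are at most $2|K|\le3s$ such vertices $u$. Hence the family has at least $r/6$ members.
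\end{proof}

\subsection{Removing a core}

Passing from $\cC_r$ to $\cC_{r-1}$ requires deleting all neighbours of a triple. The function $\kappa$ was chosen so that the surviving vertices make up for this loss.

\begin{lemma}\label{lem:Gamma}
Let $y,z\ge0$ with $y+z\le1$, and let $\rho\ge\max\{1-4y,(\eta/4)^3\}$. Then $\rho\,\Gamma(z)-\Gamma(z+y)\ge y/9$.
\end{lemma}

\begin{proof}
We have $\Gamma\le0.1+\omega/M\le\omega/9$, so $\Gamma(z+y)\le e^{-9y}\Gamma(z)$. If $y\le0.15$, then $e^{-9y}\le1-4.5y$. Thus $D=\Gamma(z)-\Gamma(z+y)$ is at least $4.5y\,\Gamma(z)$, and
\[
\rho\,\Gamma(z)-\Gamma(z+y)\ge D-4y\,\Gamma(z)\ge D/9\ge y/9.
\]
If $y>0.15$, then $z<0.85$. Put $c=\omega(z+0.05)\ge1$. Then $\Gamma(z+y)\le c$ and $\Gamma(z)\ge0.01\,\omega(z+0.01)=0.01e^{0.04M}c$. So $\rho\,\Gamma(z)\ge2c$, and the claim follows.
\end{proof}

\begin{proposition}\label{pro:cores}
Let $\delta$ be sufficiently small and let $s$ be sufficiently large in terms of $\delta$. For every $r$, a graph $H\in\cC_r$ with $\Psi(H)\ge rB$ has $r$ disjoint cores such that each vertex of one of them has at most $\delta s$ neighbours in the union of the others.
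\end{proposition}

\begin{proof}
Let $\lambda_j=C_1s^{15/8}j^{-7/6}$, where $C_1$ is a large absolute constant. Put $\Lambda_r=\sum_{j\le r}\lambda_j$ and $\Lambda=\sum_{j\ge1}\lambda_j=O(s^{15/8})$. We prove two statements about $H\in\cC_r$ by induction on $r$:
\begin{itemize}
\item[(a)] $P(H)\le rB+\Lambda_r+2e^Ms$;
\item[(b)] if $P(H)\ge rB+\Lambda_r-\Lambda$, then $H$ has $r$ cores as required.
\end{itemize}
For $r=0$, the graph has at most two vertices and both are clear. Let $r\ge1$. We may assume that $(H,w)$ is reduced and that the hypothesis of (b) holds. It suffices to find a core $K$ and an induced subgraph $H'\in\cC_{r-1}$, disjoint from $K$, with
\begin{equation}\label{equ:step}
P(H')\ge P(H)-B-\lambda_r.
\end{equation}
Indeed, the condition on neighbours in other cores is automatic, as all degrees in $H$ are less than $s$.

Lemma~\ref{lem:some-cores} provides at least $r/6$ disjoint cores. Enlarge each such core $K$ to a \emph{block} by adding all vertices with more than $(1-\eta)s$ neighbours in $K$. A vertex of $K$ has fewer than $\delta s$ neighbours outside $K$, so at most $2\delta s$ vertices are added. The blocks are disjoint. By~\eqref{equ:reduced}, each vertex of a block $U$ has weight one, and its neighbours outside $U$ have total weight less than $\eta s$. Also $\Psi(U)\le B+\eta s^2$, by~\eqref{equ:psi}. Thus deleting $j$ blocks, together with the neighbours of $l$ of their vertices, decreases $P$ by at most $jB+(j+l)\eta s^2$.

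\smallskip\noindent\emph{Step 1: forbidden configurations.}
No block contains two separated triples. Otherwise, deleting the block and the neighbours of these six vertices leaves a graph in $\cC_{r-2}$ with $P\ge(r-1)B-7\eta s^2-\Lambda$. This contradicts (a) or the emptiness of $\cC_{-1}$. Hence $\eb(X)=O(|X|^{5/3})$ for every subset $X$ of a block.

Call claws in distinct blocks \emph{compatible} if no leaf of one is adjacent to a vertex of another. Three compatible claws give four pairwise separated triples: the three sets of leaves and the set of centres. Deleting their blocks and neighbours would leave a graph in $\cC_{r-4}$ with $P\ge(r-3)B-15\eta s^2-\Lambda$. So there are no three compatible claws.

\smallskip\noindent\emph{Step 2: choosing a block.}
We claim that some block $U$ satisfies
\begin{equation}\label{equ:block}
\eb(U)\le|U|+\lambda_r+O(s^{-1/12})\,c,
\end{equation}
where $c$ is the number of edges of $H$ leaving $U$. For $r\le18$, any block does, by Step~1. Let $r>18$, and call a vertex \emph{heavy} if it has more than $s^{3/4}$ neighbours outside its block. Take a maximal family of compatible claws without heavy leaves; it has at most two members. Let $Y_1$ be the set of neighbours that their leaves have outside their own blocks, and let $Y_2$ be the set of neighbours of their centres. Then $|Y_1|\le6s^{3/4}$ and $|Y_2|\le2s$. At least $r/18$ blocks contain none of the chosen claws, and one of these, $U$, satisfies
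\[
|Y_1\cap U|=O(s^{3/4}/r),\qquad|Y_2\cap U|=O(s/r).
\]
Let $X$ consist of $(Y_1\cup Y_2)\cap U$ and the $h$ heavy vertices of $U$. By maximality, each vertex of $U\setminus Y_1$ has at most two mates in $U\setminus X$. Therefore
\[
\eb(U)\le|U|+O(|X|^{5/3})+2s|Y_1\cap U|.
\]
We have $h\le\min\{2s,cs^{-3/4}\}$, so $h^{5/3}=O(s^{-1/12})c$. Moreover, $|Y_1\cap U|\le|Y_1\cap U|^{7/6}$, since this number is an integer. These estimates give~\eqref{equ:block}.

\smallskip\noindent\emph{Step 3: choosing a triple.}
Let $K$ be the core of $U$, and let $T\subseteq K$ be a uniformly random triple. For $v\notin U$, put
\[
y_v=|N(v)\cap K|/s\le1-\eta,\qquad z_v'=w(N(v)\setminus U)/s.
\]
Then $z_v-z_v'\ge y_v$ and $s\sum_{v\notin U}(z_v-z_v')=c$. Define $w_v'=0$ if $v$ has a neighbour in $T$, and $w'_v=\omega(z'_v)$ otherwise. The probability $\rho_v$ of the second case is at least $\max\{1-4y_v,(\eta/4)^3\}$. Write $\zeta_v=w_v'-w_v$. Expanding the quadratic term of $P$ and using $\kappa(w_v)-z_vw_v=\Gamma(z_v)$ gives
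\[
\EE P(H\setminus U,w')=P(H)-\Psi(U)+s\sum_{v\notin U}\bigl(\rho_v\Gamma(z_v')-\Gamma(z_v)\bigr)-\EE\sum_{uv\in E(H\setminus U)}\zeta_u\zeta_v.
\]
By Lemma~\ref{lem:Gamma} and $\Gamma'\le-1$, the third term on the right is at least $c/9$.

As $\omega$ is bounded and Lipschitz, $\sum_v|\zeta_v|=O(|N[T]\setminus U|+c/s)$. This is always $O(\delta s)$, because $c\le3\delta s^2$, and its expectation is $O(c/s)$. So the last term is $O(\delta c)$, which is at most $c/18$ in absolute value for small $\delta$. By~\eqref{equ:psi} and~\eqref{equ:block}, $\Psi(U)\le B+\lambda_r+c/18$ for large $s$. Hence some $T$ satisfies $P(H\setminus U,w')\ge P(H)-B-\lambda_r$. The support of $w'$ is separated from $T$, so it induces a graph $H'\in\cC_{r-1}$ satisfying~\eqref{equ:step}.
\end{proof}

\section{Flag spheres}\label{sec:spheres}

We now fix $\delta$ to be a sufficiently small absolute constant and take $s$ large. The constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $s\to\infty$, uniformly in all other data. In the first two subsections, $\De=\Ind G$ is a sphere of dimension $2m\ge4$ with
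\begin{equation}\label{equ:dense}
\Psi(G)\ge mB+2s-1.
\end{equation}

\subsection{Reduction to bounded dimension}

Let $K_1,\dots,K_m$ be the cores given by Proposition~\ref{pro:cores}. They have the following property:
\begin{itemize}
\item[$(*)$] given subsets $K_i'\subseteq K_i$ of size at least $7\delta s$, for $i$ in any index set, there are pairwise separated triples $T_i\subseteq K_i'$.
\end{itemize}
To see this, split each $K'_i$ into three parts of size at least $2\delta s$, discard the edges inside each $K_i'$, and apply Haxell's theorem.

For a vertex $v$ of $G$, put $c_i(v)=|N(v)\cap K_i|/s$. Define the \emph{classes}
\[
V_i=\Bigl\{v: c_i(v)\ge0.99,\ \sum_{j\ne i}c_j(v)\le0.05\Bigr\}\supseteq K_i.
\]
They are disjoint. Among the remaining vertices, let $W$ consist of those with $\sum_ic_i(v)\ge1.04$, and let $R$ be the rest. Notice that $c_i(v)<0.99$ for all $v\in R$ and all $i$. A vertex of $V_i$ is \emph{light} if it has at most $1000$ neighbours outside $V_i$. A class is \emph{wild} if it contains a claw with three light leaves, and \emph{tame} otherwise.

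\begin{lemma}\label{lem:classes}
With this notation,
\begin{enumerate}
\item $|R|=O(1)$;
\item $\eb(X)\le5|X|$ for every subset $X$ of a class;
\item the number of wild classes is $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose one vertex from each core, uniformly and independently. Since $1-x\ge e^{-6x}$ on $[0,0.995]$, a given vertex of $R$ is adjacent to none of them with probability at least $e^{-7}$. Suppose $R$ contains $n_0=\lceil3e^7\rceil$ vertices. On average, at least three of these are adjacent to no chosen vertex. Hence this happens for three or more of them with probability at least $1/n_0$, and for some fixed triple $T$ with probability at least $n_0^{-4}$. So $T$ is separated from at least an $n_0^{-4}$ fraction of each core. For small $\delta$, property $(*)$ now gives $m+1$ pairwise separated triples, contrary to Theorem~\ref{thm:triples}.

(2) Let $X\subseteq V_i$. Applying $(*)$ repeatedly gives $\lceil s/4\rceil$ disjoint systems, each consisting of pairwise separated triples $T_j\subseteq K_j$, $j\ne i$. A vertex of $X$ has neighbours in at most one fifth of the systems. The vertices of $X$ separated from a given system induce a graph in $\cC_1$. Averaging Corollary~\ref{cor:Cr}(1) over the systems gives $\frac35\eb(X)\le3|X|$.

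(3) Choose a claw with light leaves in each wild class. Draw an arrow from one claw to another if a leaf of the first is adjacent to a vertex of the second. All out-degrees are at most $3000$, so the underlying graph is $6001$-colourable. If there are more than $12002$ wild classes, then some three claws have no arrows between them, and they give four pairwise separated triples. Their vertices have at most $0.15s+9000$ neighbours in the other $m-3$ cores. By $(*)$, we again obtain $m+1$ pairwise separated triples.
\end{proof}

We call $G$ \emph{reducible} if some tame class contains two mates that have no neighbours outside the class. This case will be handled by induction on $m$. In the other case, the dimension is bounded.

\begin{lemma}\label{lem:bounded}
Suppose $G$ is not reducible, and let $e^*$ be the number of edges of $G$ not contained in a class. Then $m=O(1)$, $e^*=O(s)$, $|W|=O(1)$, and $|V_i|=s+O(\sqrt s)$ for all $i$.
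\end{lemma}

\begin{proof}
Let $n_i=|V_i|$, and let $e_i$ be the number of edges leaving $V_i$. Then $\sum_ie_i\le2e^*$ and $s|W|\le e^*/1.04\le0.97e^*$. By~\eqref{equ:psi},~\eqref{equ:dense}, and Lemma~\ref{lem:classes}(1),
\begin{equation}\label{equ:budget}
0\le\Psi(G)-mB\le\sum_i\bigl(\eb(V_i)-n_i-0.01e_i-Q(n_i)\bigr)-0.01e^*+O(s).
\end{equation}
For a wild class, the summand is at most $4n_i-Q(n_i)\le O(s)-Q(n_i)/2$.

Let $V_i$ be tame. Suppose it has $h$ vertices that are not light, and $l$ light vertices with a neighbour outside $V_i$. Then $e_i\ge l+1000h$. Every vertex of $V_i$ has at most two light mates in $V_i$. As $G$ is not reducible, each pair of light mates contains one of the $l$ vertices. Using Lemma~\ref{lem:classes}(2), we get $\eb(V_i)\le\min\{n_i,2l\}+7h$. So the summand is at most $-0.005n_i-Q(n_i)$.

There are $O(1)$ wild classes, and $n_i\ge0.99s$ for all $i$. Hence~\eqref{equ:budget} shows that there are $O(1)$ tame classes, that $Q(n_i)=O(s)$, and that $e^*=O(s)$. The last estimate bounds $|W|$.
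\end{proof}

\subsection{Bounded dimension}

The middle Dehn-Sommerville relation now shows that almost no edges of $G$ run between different classes.

\begin{proposition}\label{pro:edges}
If $G$ is not reducible, then $\De$ has edges $\tau_1,\dots,\tau_m$ such that the sets $N[\tau_i]$ are pairwise disjoint.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:bounded} throughout. Let $S$ consist of $W\cup R$ and the vertices having more than $s^{2/3}$ neighbours outside their class. Then $|S|=O(s^{1/3})$, and $V_i'=V_i\setminus S$ has size $s+O(\sqrt s)$. For $v\in S$, put $b_i(v)=|N(v)\cap V_i'|/|V_i'|$. Let $e'$ be the number of edges of $G$ between different sets $V_i'$, and let $\eb'=\sum_i\eb(V_i')=O(s)$.

By Lemma~\ref{lem:classes}(2), the graph of mates in a class is $10$-degenerate. Hence any subset $X$ of $V_i\cup W\cup R$ contains $O(|X|+1)$ faces of $\De$. In particular, only $O(s^{m-1})$ faces miss some class, and so $f_{m-1}\le(1+o(1))s^m$. The relation $h_{m+1}=h_m$ gives
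\[
f_m=(m+2)f_{m-1}+O(s^{m-1})\le(m+2+o(1))s^m.
\]
On the other hand, each pair of mates in $V_i'$ extends to $(1-o(1))s^{m-1}$ faces by adding one vertex from each other $V_j'$. As $e'=O(s)$, each $v\in S$ extends to at least $s^m\bigl(\prod_i(1-b_i(v))-O(s^{-1/2})\bigr)$ faces by adding one vertex from each $V_i'$. All of these $m$-dimensional faces are distinct, so
\[
\eb'+s\sum_{v\in S}\prod_i(1-b_i(v))\le(m+2)s+o(s).
\]
By~\eqref{equ:psi} and~\eqref{equ:dense}, we also have
\[
2s-1\le\Psi(G)-mB\le\eb'-ms-e'+s\sum_{v\in S}\Bigl(1-\sum_ib_i(v)\Bigr)+o(s).
\]
Together these give
\[
e'+s\sum_{v\in S}D(v)\le o(s),\qquad\text{where }\ D(v)=\prod_i(1-b_i(v))-1+\sum_ib_i(v).
\]
The quantity $D(v)$ is non-decreasing in each $b_i(v)$, so $D(v)\ge b_i(v)b_j(v)\ge0$ for $i\ne j$. Thus $e'=o(s)$ and $\sum_vD(v)=o(1)$.

Add each $v\in W\cup R$ to a class $V_i$ for which $b_i(v)$ is largest. This produces a partition $U_1,\dots,U_m$ of the vertices. Let $v\in S\cap U_i$ and $j\ne i$. If $v\in V_i$, then $b_i(v)\ge1/2$, so $b_j(v)\le2D(v)$. For the $O(1)$ vertices of $W\cup R$, we have $b_j(v)\le\sqrt{D(v)}$. As $e(S)=o(s)$, only $o(s)$ edges of $G$ join different parts. So the set $A_i$ of vertices of $U_i$ with a neighbour outside $U_i$ has size $o(s)$.

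We claim that each $U_i\setminus A_i$ contains a pair of mates. Suppose instead that $U_1\setminus A_1$, say, is a clique of $G$. Choosing one vertex from each $U_i\setminus A_i$ gives $(1-o(1))s^m$ faces, and a facet contains $O(1)$ of them. So at least a positive constant times $s^m$ facets meet $U_1\setminus A_1$, each in exactly one vertex. Removing this vertex leaves a face in $A_1\cup U_2\cup\dots\cup U_m$ that lies in only two facets. But this set contains only $o(s^m)$ faces, a contradiction.

Let $\tau_i$ be a pair of mates in $U_i\setminus A_i$. Then $N[\tau_i]\subseteq U_i$, as needed.
\end{proof}

\subsection{The upper bound}

We first prove the linearised inequality, which has no hypothesis on the number of vertices.

\begin{theorem}\label{thm:linear}
There is an absolute constant $s_0$ such that, for all $s\ge s_0$ and $m\ge1$, every $2m$-sphere $\De=\Ind G$ satisfies $\Psi(G)\le mB+2s-1$. Equality holds if and only if $\De$ is $s$-extremal.
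\end{theorem}

\begin{proof}
By Example~\ref{exa:extremal}, the theorem holds for $m=1$, and $s$-extremal spheres attain equality. We induct on $m$. Let $m\ge2$ and assume~\eqref{equ:dense}. We must show that $\De$ is $s$-extremal.

Suppose first that $G$ is reducible. Then $\De$ has an edge $\tau$ such that $X=N[\tau]$ lies in a tame class. Let $h$ be the number of vertices of $X$ that are not light, and let $c\ge1000h$ be the number of edges of $G$ leaving $X$. Tameness and Lemma~\ref{lem:classes}(2) give $\eb(X)\le|X|+6h$. The link $\Ind(G\setminus X)$ of $\tau$ is a $(2m-2)$-sphere, so, by induction,
\[
\Psi(G)=\Psi(X)+\Psi(G\setminus X)-c\le mB+2s-1-Q(|X|)+6h-c.
\]
Thus $h=c=Q(|X|)=0$, and the link is $s$-extremal. As $c=0$, the sphere $\De$ is the join of this link with $\Ind G[X]$. The latter is itself a one-dimensional link in $\De$, hence a cycle. So $\De$ is $s$-extremal.

Suppose now that $G$ is not reducible. Take $\tau_1,\dots,\tau_m$ from Proposition~\ref{pro:edges}, and put $X_i=N[\tau_i]$. The union of the $\tau_i$ is a face with $2m$ vertices, so its link consists of two adjacent vertices $z$ and $z'$ of $G$. The sets $X_1,\dots,X_m,\{z,z'\}$ partition the vertices. The link $\Sigma_i$ of $\bigcup_{j\ne i}\tau_j$ is a $2$-sphere on $X_i\cup\{z,z'\}$, so it has $3|X_i|$ edges. If $c$ edges of $G$ join different sets $X_i$, then it follows that
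\[
\Psi(G)=mB+2s-1-\sum_iQ(|X_i|)-c.
\]
Hence $c=0$ and every $|X_i|$ is $s+1$ or $s+2$.

At most one $X_i$ contains a triangle of $\De$, since two such triangles and the other edges $\tau_j$ would form a face with $2m+2$ vertices. If $X_i$ contains no triangle, then every edge of $\Sigma_i$ inside $X_i$ forms a triangle with both $z$ and $z'$, so $\Sigma_i$ is the suspension of a cycle on $X_i$. Thus $\De$ is the join of one of the $\Sigma_i$ with $m-1$ cycles, and it is $s$-extremal.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\De$ be a flag $\FF_2$-homology $(d-1)$-sphere on $n\ge Cd$ vertices, where $d\ge2$, and let $m=\lfloor d/2\rfloor$. Then $\gamma_2\le t_m(\gamma_1)$; that is,
\[
f_1\le\begin{cases}t_m(n)+n&\text{if }d=2m,\\ t_m(n-2)+3(n-2)&\text{if }d=2m+1.\end{cases}
\]
Equality holds if and only if there are integers $a_1,\dots,a_m$, differing pairwise by at most one, such that
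\begin{enumerate}
\item $d$ is even and $\De$ is the join of cycles of lengths $a_1,\dots,a_m$, or
\item $d$ is odd and $\De$ is the join of a flag $2$-sphere on $a_1+2$ vertices with cycles of lengths $a_2,\dots,a_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $C=s_0+5$. Let $d$ be odd, and set $s=\lfloor(n-2)/m\rfloor-1\ge s_0$. There are $s$-extremal spheres on $n$ vertices, and they are exactly the spheres in (2). By Theorem~\ref{thm:linear}, they are exactly the flag $2m$-spheres on $n$ vertices with the fewest missing edges. They have the stated values of $f_1$ and $\gamma_2$.

Let $d$ be even. The suspension of $\De$ is a flag $2m$-sphere with $n+2$ vertices and $f_1+2n$ edges. The same argument, with $s=\lfloor n/m\rfloor-1$, gives $f_1+2n\le t_m(n)+3n$. If equality holds, then the suspension is $s$-extremal. Its cycle factors have length at least five, so both suspension vertices belong to the $2$-sphere factor. This factor is then a suspended cycle, and $\De$ is as in (1). Conversely, the spheres in (1) attain equality.
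\end{proof}

Choi's theorem~\cite[Theorem~1.2]{Ch} states that all $\gamma$-numbers of a flag $\FF_2$-homology sphere are non-negative. So we may take the clique complex of a spanning subgraph of the Tur\'an graph with $\gamma_2$ edges, which gives the following.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, the numbers $1,\gamma_1,\gamma_2$ are the first three entries of the face vector of a $\lfloor d/2\rfloor$-colourable flag complex.
\end{corollary}

Our search for cores needs large degrees, and we see no way to adapt it to small $s$. The edge bound for all flag spheres would follow from a positive answer to one question: does the inequality of Theorem~\ref{thm:linear} hold for every $s\ge3$?

\end{document}
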